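# How Much Matter Does a Mirror for Gravitational Waves Require?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A passive slab of any matter that obeys the dominant energy condition is shown to transmit at least a fraction $\cos^2\Theta$ of a short gravitational pulse, as long as $\Theta\le\pi/2$. Here $\Theta=c^{-2}\int\sqrt{4\pi G(\rho+p)}\,dl$ is fixed by the energy density and normal pressure of the undisturbed slab. The bound follows from the nonlinear Einstein equations in plane or cylindrical symmetry, with no model of the matter, and a transverse magnetic field attains it. We then construct a mirror at the threshold $\Theta=\pi/2$. It is an exact static solution in which two coaxial superconducting films confine a magnetic field, and it obeys the dominant energy condition. For ideal films, it reflects weak cylindrical gravitational waves of either polarization with $1-\mathcal R_G=O(\omega^{-2})$. For films with kinetic inductance, its high-frequency gravitational reflectivity equals the electromagnetic reflectivity of one film. This equality was proposed earlier for a single film without current, where it fails.

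**Keywords**: gravitational wave, mirror, superconductor, dominant energy condition, Gertsenshtein effect

## 1. Introduction

Gravitational (GR) waves pass through nearly everything. Minter, Wegter-McNelly and Chiao [1] proposed an exception: a thin superconducting film should reflect GR microwaves about as well as it reflects electromagnetic (EM) microwaves. In this paper we determine how much matter a broadband GR mirror must contain, and we show that superconducting films can form a mirror that reaches this limit.

The proposal of [1] led to a prediction of a gravitational Casimir force [2], which was not found experimentally [3]. Calculations of the stress induced by a GR wave give very small responses for elastic solids [4] and for paired fermions [5]; see also [6]. Such calculations leave open whether some other material could do better. Press [7] examined what a gravitational conductor would require, and Smolin [8] argued that realistic matter cannot confine GR radiation. Garfinkle and Wald [9] proposed a box made of a charged shell at large redshift, which Dell [10] disputed.

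Two recent papers come closest to ours. Mohsenvand [11] proved that the cross-section $\sigma_{\rm abs}$ of a test body of mass $M$ and radius $R$ obeys $\int\sigma_{\rm abs}\,d\omega/\omega^2\le2\pi^2GMR^2/c^3$. That result needs no symmetry, but it neglects self-gravity, and it permits complete opacity at sufficiently high frequency. Forget, Paranjape and Yajnik [12] proposed to convert GR waves into EM waves by the Gertsenshtein effect [13,14], reflect them, and convert them back. Our mirror uses this idea. Their analysis is made in flat spacetime, whereas a field that converts a weak wave completely has a gravitational effect of order unity, and it must also be held in place. Nonlinear conversion of cylindrical waves, without material walls, has been studied in [15].

In Section 2, we write down Einstein's equations for a wave at normal incidence on a plane or cylindrical slab. We show how the dominant energy condition (DEC) restricts their source.

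In Section 3, we derive our first result. For a slab at rest, with energy density $\rho$ and normal pressure $p$, define

$$\Theta=\frac1{c^2}\int\sqrt{4\pi G(\rho+p)}\;dl ,\tag{1}$$

where $l$ is proper distance. If the slab does not amplify a short pulse, then its transmissivity obeys

$$\mathcal T_G\ge\cos^2\Theta\qquad(\Theta\le\pi/2)\tag{2}$$

in a limit specified there. No linearity, equation of state, or bound on the stresses inside the pulse is assumed. In Section 4, we show that a magnetic field gives equality in (2), so the bound cannot be improved.

In Sections 5 and 6, we confine such a field between two superconducting films and solve the scattering problem. The gravity of the field and films and the recoil of the films are all included. At $\Theta=\pi/2$, and for wavelengths short compared with the device, we obtain our second result,

$$\mathcal R_G\simeq\left\{1+(\omega/\omega_r)^2\right\}^{-1},\qquad \omega_r=c/2\ell .\tag{3}$$

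Here $\omega$ is the frequency measured at the outer film and $\mu_0\ell$ is its kinetic inductance per square. This is the law proposed in [1] for a single film.

In Section 7, we bound the leakage of the mirror and explain why a single film does not obey (3). Section 8 discusses implications and limitations. Two appendices derive the reduced field equations and check the junction conditions. We use Gaussian units with $G=c=1$, except where these constants are displayed.

## 2. The dominant energy condition limits the coupling of matter to a GR wave

We take the slab and the wave to be uniform in two transverse directions $z$ and $\phi$, with no transverse flow of energy. The metric has the standard form [16]

$$ds^2=-\Omega^2du\,dv+e^{2\psi}(dz+\chi\,d\phi)^2+r^2e^{-2\psi}d\phi^2,\qquad\Omega=e^{\gamma-\psi}.\tag{4}$$

All functions depend on retarded time $u$ and advanced time $v$. The coordinate $\phi$ is an angle for a cylinder and a Cartesian coordinate for a plane. Subscripts $u,v$ on metric functions denote derivatives. Indices $2,3$ refer to the orthonormal forms $e^\psi(dz+\chi d\phi)$ and $re^{-\psi}d\phi$.

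The two polarizations combine into the complex amplitudes

$$\sigma_\mu=\psi_\mu+\frac{i e^{2\psi}}{2r}\chi_\mu,\qquad\mu=u,v .\tag{5}$$

The forward wave is $\sigma_u$ and the backward wave is $\sigma_v$. Einstein's equations (Appendix A) are

$$r_{uv}=8\pi rT_{uv},\tag{6}$$

$$\partial_u(e^{-2\gamma}r_u)=-2re^{-2\gamma}\left(|\sigma_u|^2+4\pi T_{uu}\right),\tag{7}$$

$$\gamma_{uv}=-\operatorname{Re}(\sigma_u\sigma_v)-2\pi\Omega^2T_{33},\tag{8}$$

$$(\partial_v+2i\operatorname{Im}\sigma_v)(\sqrt r\,\sigma_u)=-\frac{r_u}{2\sqrt r}\,\sigma_v^*+4\pi\sqrt r\,(T_{uv}+S),\tag{9}$$

together with (7) and (9) with $u$ and $v$ exchanged. The wave is driven by the shear stress

$$S=\tfrac14\Omega^2(T_{22}-T_{33}+2iT_{23}).$$

The DEC says that $T(k,k')\ge0$ for all future-directed causal vectors $k,k'$. In particular $T_{uu},T_{vv},T_{uv}\ge0$. For a transverse unit vector $e$ and any $x>0$, the vectors

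$$k_\pm(e)=x\,\partial_u+x^{-1}\partial_v\pm\Omega e$$

are future-directed and null. Averaging $T(k_+(e),k_+(e'))$ and $T(k_-(e),k_-(e'))$ gives

$$x^2T_{uu}+x^{-2}T_{vv}+2T_{uv}+\Omega^2T(e,e')\ge0 .$$

We minimize over $x$ and use both signs of $e'$. Each transverse principal stress is then at most $2\Omega^{-2}(\sqrt{T_{uu}T_{vv}}+T_{uv})$ in magnitude. Hence

$$\max\left\{|S|,\ \tfrac12\Omega^2|T_{33}|\right\}\le\sqrt{T_{uu}T_{vv}}+T_{uv}.\tag{10}$$

Inserting this into (9), we find

$$\left|\partial_v\big(\sqrt r\,|\sigma_u|\big)\right|\le4\pi\sqrt{rT_{uu}T_{vv}}+8\pi\sqrt r\,T_{uv}+\frac{|r_u||\sigma_v|}{2\sqrt r},\tag{11}$$

and likewise with $u$ and $v$ exchanged.

The first term on the right will dominate. It is the geometric mean of the matter energy that travels with the wave and the matter energy that the wave meets on its way.

## 3. A criterion for stopping a GR pulse

Consider any smooth solution that obeys the DEC on the strip $0\le u\le\delta$, $v_0\le v\le v_1$. The pulse occupies this strip, entering at $v_0$ and leaving at $v_1$. Its leading ray $u=0$ crosses the undisturbed slab, and a superscript $0$ denotes a value on that ray at the same $v$. We parametrize $u$ so that $\gamma$ is constant on $v=v_0$.

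Let $K$ bound $v_1-v_0$ and the values of $|\gamma|$, $|\ln r|$, $|r_u|$, $|r_v|$ and $|\sigma_v|$ on the leading ray. In this section, $C$ denotes constants that depend only on $K$.

Up to a common factor, the energies per unit coordinate area carried in the strip by GR radiation and by matter are

$$E_g(v)=\int_0^\delta r|\sigma_u|^2du,\qquad E_m(v)=4\pi\int_0^\delta r(T_{uu}+T_{uv})\,du .\tag{12}$$

"Matter" includes EM fields. We define the peak energy $E$, a conversion angle $\vartheta\in[0,\pi/2]$, and a parameter $\epsilon$ by

$$E=\max_v(E_g+E_m),\qquad E_g(v)=E\cos^2\vartheta(v),\qquad\epsilon=\sqrt E+\sqrt{\delta/E}.\tag{13}$$

The short-pulse limit is $\epsilon\to0$. The pulse then has little self-gravity, but it carries more energy than the undisturbed medium has within one pulse length. For a few-cycle pulse of strain $h$ and a slab of size $L$, this means $\delta/L\ll h\ll\sqrt{\delta/L}$. Related scalings are familiar from the vacuum theory [17].

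The slab enters through two measures. With $w=re^{-2\gamma}$, define for each interval $I$ of $v$

$$m(I)=\int_I4\pi w^0T^0_{vv}\,dv,\qquad n(I)=\int_I\frac{dv}{w^0},\qquad\Theta(I)=\sqrt{m(I)\,n(I)} .\tag{14}$$

Let $N=\lceil\epsilon^{-1/2}\rceil$. Cut $[v_0,v_1]$ at points that divide $m$ into $N$ equal parts, and also at those that divide $n$ into $N$ equal parts. This gives at most $2N$ cells $I_i$. Put $\Theta_\epsilon=\sum_i\Theta(I_i)$. The Cauchy–Schwarz inequality gives

$$\Theta\equiv\int_{v_0}^{v_1}\sqrt{4\pi T^0_{vv}}\,dv\ \le\ \Theta_\epsilon\ \le\ \Theta_{\max}\equiv\Theta([v_0,v_1]).\tag{15}$$

For a fixed slab the integrands are continuous and the cells shrink, so $\Theta_\epsilon\to\Theta$ as $\epsilon\to0$. For a static slab, $T_{vv}=\Omega^2(\rho+p)/4$ and $dl=\Omega\,dv/2$, so this $\Theta$ agrees with (1).

We shall prove that

$$\boxed{\ |\vartheta(v_1)-\vartheta(v_0)|\le\Theta_\epsilon+C\epsilon^{1/4}\ }\tag{16}$$

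for every such solution. The left side never exceeds $\pi/2$, so we may assume that $\epsilon$ is small. Then $E$ is small and $\delta\le E$.

*First, the pulse barely changes the geometry.* On $v=v_0$, equation (7) shows that $r_u$ changes by at most $2E$. Equation (6) gives $0\le r_v-r_v^0\le2E$. Hence $|r-r^0|\le CE$ throughout the strip.

Suppose that $|\gamma-\gamma^0|\le1$ for $u\le u_1$. Then (7) bounds $r_u$ there. Integrating (6) and the $v$ version of (7) along any ray $u\le u_1$, we obtain

$$\int_{v_0}^{v_1}\left(|\sigma_v|^2+T_{vv}+T_{uv}\right)dv\le C .\tag{17}$$

Since $\gamma$ is constant on $v=v_0$, equations (8), (10), (12) and (17) give

$$|\gamma-\gamma^0|\le C\iint\left(|\sigma_u||\sigma_v|+\sqrt{T_{uu}T_{vv}}+T_{uv}\right)du\,dv\le C\left(\sqrt{\delta E}+\delta\right)\le CE .$$

This improves the supposed bound, which therefore extends by continuity to $u_1=\delta$. Thus (17) holds on every ray, and $r$, $r_v$, $\gamma$ and $w$ stay within $CE$ of their undisturbed values.

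*Second, the pulse cannot appreciably increase the energy that it meets.* Put $k=\sqrt w\,|\sigma_v|$. By the $v$ version of (7),

$$\int_I(k^2+4\pi wT_{vv})\,dv=-\tfrac12\,e^{-2\gamma}r_v\Big|_{\partial I}.$$

The right side is within $CE$ of its value at $u=0$. Next we integrate (11), with $u$ and $v$ exchanged, over the strip. The same estimates as above give $\int|k-k^0|\,dv\le CE$ on every ray. Since $k^0$ is bounded and $k^2\ge(k^0)^2+2k^0(k-k^0)$, the integral of $k^2$ over $I$ can fall by at most $CE$. Therefore

$$\int_I4\pi wT_{vv}\,dv\le m(I)+CE\tag{18}$$

for every ray and every interval.

*Third, the conversion within one interval is limited.* Integrate (11) over $I=[v',v'']$. By (17), its last two terms contribute at most $C$. By (18), its first term contributes at most

$$\big(m(I)+CE\big)^{1/2}\left(\int_I\frac{4\pi rT_{uu}}{w}\,dv\right)^{1/2}.$$

We take the $L^2$ norm in $u$, use $E_m\le E\sin^2\vartheta$, and divide by $\sqrt E$. The triangle inequality gives

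$$|\cos\vartheta(v'')-\cos\vartheta(v')|\le\Theta(I)\max_I\sin\vartheta+C\epsilon .\tag{19}$$

*Finally, we sum over cells.* Inequality (19) is symmetric in its endpoints, so we may suppose $\vartheta(v_1)\ge\vartheta(v_0)$. Put $s=\epsilon^{1/4}$. If $\vartheta(v_1)\le s$, there is nothing to prove. Otherwise let $v_*$ be the last point where $\vartheta\le s$, or $v_0$ if there is none. Then $\vartheta(v_*)-\vartheta(v_0)\le s$, and $\vartheta\ge s$ beyond $v_*$.

Let $\vartheta_i$ and $\vartheta_i+\Delta_i$ be the extreme values of $\vartheta$ on $I_i\cap[v_*,v_1]$. Applying (19) between the points where they occur,

$$\Delta_i\sin\vartheta_i\le\cos\vartheta_i-\cos(\vartheta_i+\Delta_i)\le\Theta(I_i)(\sin\vartheta_i+\Delta_i)+C\epsilon .$$

Here $\Theta(I_i)\le\Theta_{\max}/N\le C\epsilon^{1/2}$ and $\sin\vartheta_i\ge\sin s$. It follows that

$$\Delta_i\le(1+C\epsilon^{1/4})\,\Theta(I_i)+C\epsilon^{3/4}.$$

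Summing over at most $2N$ cells and adding $s$ proves (16).

Now let the incident pulse be gravitational. We call the slab *passive* if it does not amplify the pulse at any depth, so that $E/E_g(v_0)\to1$ as $\epsilon\to0$. Then $\vartheta(v_0)\to0$, and (16) yields

$$\liminf_{\epsilon\to0}\frac{E_g(v_1)}{E_g(v_0)}\ge\cos^2\Theta\qquad(\Theta\le\pi/2).$$

This is the precise form of (2). Reflection, absorption and transduction together can remove at most a fraction $\sin^2\Theta$ of the pulse.

A passive slab that stops the pulse must therefore have $\Theta\ge\pi/2$. Let $\Sigma=\int\rho\,dl$ be its mass per unit area and $L$ its proper thickness. Since $p\le\rho$, we have $\Theta^2\le8\pi\Sigma L$, and so

$$\Sigma L\ge\frac{\pi c^2}{32G}=1.3\times10^{26}\ {\rm kg\,m^{-1}} .\tag{20}$$

The constant in (16) does not depend on how finely the density is structured. Films or multilayers thinner than the pulse are thus covered as well, with $\Theta_{\max}$ in place of $\Theta$.

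## 4. The optimality of a transverse magnetic field

Let the matter be an EM field with potential $P\,dz+Q\,d\phi$, and define

$$f_\mu=e^{-\psi}P_\mu+\frac{ie^{\psi}}r\,(Q_\mu-\chi P_\mu).$$

Its stress tensor has

$$4\pi T_{uu}=|f_u|^2,\qquad4\pi T_{vv}=|f_v|^2,\qquad T_{uv}=0,\qquad4\pi S=-f_uf_v .\tag{21}$$

It therefore saturates the bound on $S$ in (10).

Since now $r_{uv}=0$, we may use Einstein–Rosen coordinates $u=t-r$, $v=t+r$. Introduce the column vectors $U=\sqrt r\,(\sigma_u,f_u)$ and $V=\sqrt r\,(\sigma_v,f_v)$. The exact Einstein–Maxwell equations (Appendix A) become

$$\partial_vU=M_vU+\frac{V^*}{4r},\qquad\partial_uV=M_uV-\frac{U^*}{4r},\qquad M_\mu=\begin{pmatrix}-2i\operatorname{Im}\sigma_\mu&-f_\mu\\ f_\mu^*&-i\operatorname{Im}\sigma_\mu\end{pmatrix}.\tag{22}$$

The function $\gamma$ follows from $\gamma_v=2|V|^2$ and $\gamma_u=-2|U|^2$.

For a static azimuthal magnetic field, put $\chi=Q=0$, $X=r\psi'$ and $Y=re^{-\psi}P'$, where a prime denotes $d/dr$. The equations reduce to

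$$rX'=-Y^2,\qquad rY'=XY,\qquad r\gamma'=X^2+Y^2 .$$

Their solution, the known field of an axial current [16], can be written as

$$X=-\kappa\sin\theta,\qquad Y=\kappa\cos\theta=r\theta',\qquad\sin\theta=\tanh\big(\kappa\ln(r/r_0)\big),\tag{23}$$

with positive constants $\kappa$ and $r_0$. Between radii $a$ and $b$,

$$\Theta=\int f_v\,dv=\theta_b-\theta_a ,\tag{24}$$

which can take any value in $(0,\pi)$.

We prescribe this solution on $u=0$. On $v=v_0$, we add to the first component of $U$ a pulse $\sqrt{E_{\rm in}/\delta}\,F(u/\delta)$. Here $F$ is smooth, is supported in $(0,1)$, and has unit $L^2$ norm, and $\delta\ll E_{\rm in}\ll1$.

The matrices $M_\mu$ are anti-Hermitian, so

$$\big|\partial_v|U|\big|\le\frac{|V|}{4r},\qquad\big|\partial_u|V|\big|\le\frac{|U|}{4r}.$$

These linear inequalities prevent blow-up, so the semilinear system (22) has a solution on the whole strip. They also give $|V|=O(1)$ and $|U(u,v)|=|U(u,v_0)|+O(1)$. The second equation of (22) then gives

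$$V-V^0=O\left(\int|U|\,du\right)=O\left(\sqrt{\delta E_{\rm in}}\right).$$

On the leading ray, $M_v=\tfrac12\theta'J$ with $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The first equation of (22) therefore integrates to

$$U(u,v_1)=e^{\Theta J}\,U(u,v_0)+O(1).$$

The remainder has $L^2$ norm $O(\sqrt\delta)$. Hence $E/E_g(v_0)\to1$ and $E_g(v_1)/E_g(v_0)\to\cos^2\Theta$.

The rotation $e^{\Theta J}$ is the familiar Gertsenshtein oscillation [13,14]. We have shown that it attains (2) within the nonlinear theory. By (16), no other matter obeying the DEC converts a short pulse faster at the same $\rho+p$.

## 5. Two superconducting films in gravitational equilibrium

We now confine the field (23) between cylindrical films at $r=a$ and $r=b$. They carry opposite persistent currents along $z$, as in a coaxial line. Choose

$$0<\kappa<1,\qquad\sin\theta_a=-\kappa/4,\qquad\theta_b=\theta_a+\Theta,\qquad0<\Theta\le\pi/2 .$$

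Because $\theta_a<0$, we have $\theta_b<\pi/2$, so $b$ is finite. For example, $\kappa=4/5$ and $\Theta=\pi/2$ give $b/a\approx23$.

Write $D=e^{-\gamma}$. The three regions are as follows.

- For $r<a$, spacetime is flat, with $X=Y=0$ and $D=1$.
- For $a<r<b$, we use (23), with $D=\tfrac12(r/a)^{-\kappa^2}$.
- For $r>b$, we use the Levi-Civita vacuum $X=-\kappa$, $Y=0$, with $D=\tfrac q2(r/a)^{-\kappa^2}$.

The constant $q$ is chosen to be

$$q=\frac{1+2\kappa\sin\theta_b+\kappa^2}{(1+\kappa)^2},\qquad 0<q<1 .$$

The functions $\psi$ and $P$ are continuous. The time coordinate is rescaled at each film so that $e^\gamma dt$ is continuous.

The principal extrinsic curvatures of a cylinder along $t$, $z$ and $\phi$ are $e^\psi D/r$ times $X^2+Y^2-X$, $X$ and $1-X$, respectively. Let square brackets denote the outer value minus the inner value. Israel's conditions [18] give the surface energy density $\Sigma$ and the surface pressures:

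$$8\pi re^{-\psi}(\Sigma,\ p_z,\ p_\phi)=\Big(-[D],\ \big[D\{(1-X)^2+Y^2\}\big],\ \big[D(X^2+Y^2)\big]\Big).\tag{25}$$

Since $D$ drops at each film, both have $\Sigma>0$. Substitution gives

$$\frac{(p_z,p_\phi)}{\Sigma}=\left(-1+\frac{\kappa^2}2,\ \kappa^2\right)\ \text{at }a,\qquad\frac{(p_z,p_\phi)}{\Sigma}=\left(0,\ -\kappa^2\right)\ \text{at }b .\tag{26}$$

Both films obey the DEC strictly. The spacetime has a regular axis and no horizon.

We model each film as a neutral elastic membrane that carries a London condensate. The membrane's energy is any smooth function of its strain that is even under $\phi\to-\phi$ and gives the required equilibrium stress. The condensate has the surface Lagrangian

$$-\frac{\mathcal A_j\mathcal A^j}{8\pi\ell},\qquad\mathcal A=(P-P_0)\,dz+Q\,d\phi ,$$

where the constant $P_0$ is set by the phase gradient in that film.

The equilibrium stress of the condensate is of order $\ell B^2$, where $B$ is the magnetic field, and it obeys the DEC. The membrane supplies the rest of (26). It therefore obeys the DEC separately for all $\ell$ below some $\ell_0>0$. The ideal superconductor is the limit $\ell=0$.

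## 6. The reflection of GR waves by the pair of films

We perturb this solution linearly, with time dependence $e^{-i\omega t}$, using Einstein–Rosen coordinates in each region. The proper frequency $\hat\omega=e^\psi D\,\omega$ is continuous at a film. The three coordinate frequencies are thus fixed multiples of one another, and we need not distinguish them in error terms. All estimates below are for large $\omega$ at fixed geometry and elastic moduli, uniformly for $0\le\ell\le\ell_0$.

The background is real, so the real and imaginary parts of (22) decouple at first order. They describe the two polarizations. For each, we collect the GR and EM amplitudes into a vector $y=(g,e)$:

$$y_+=\sqrt r\left(\delta\psi,\ e^{-\psi}\delta P\right),\qquad y_\times=\sqrt r\left(\frac{e^{2\psi}\delta\chi}{2r},\ \frac{e^\psi\delta Q}r\right).\tag{27}$$

In either polarization, $\delta U+\delta V=-i\omega y$ and $\delta V-\delta U=y'+O(|y|)$. Equations (22) become

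$$\delta U'=(i\omega+\theta'J)\,\delta U+K_1\delta V,\qquad\delta V'=(-i\omega+\theta'J)\,\delta V+K_2\delta U,\tag{28}$$

where $K_1$ and $K_2$ are smooth matrices independent of $\omega$. In the vacuum regions $\theta'=0$.

Factor $e^{i\omega r}e^{\theta J}$ out of $\delta U$ and $e^{-i\omega r}e^{\theta J}$ out of $\delta V$. The remaining amplitudes are coupled only by smooth coefficients times $e^{\mp2i\omega r}$. Gronwall's inequality bounds them, and one integration by parts shows that they are constant up to $O(1/\omega)$. Hence

$$\begin{aligned}y&=e^{\theta J}\left(c_+e^{i\omega r}+c_-e^{-i\omega r}\right)+O(A/\omega),\\ \frac{y'}{i\omega}&=e^{\theta J}\left(c_+e^{i\omega r}-c_-e^{-i\omega r}\right)+O(A/\omega).\end{aligned}\tag{29}$$

The vectors $c_\pm$ are constant in each region, and $A$ is the largest of their norms.

In vacuum, each component of $y$ is exactly $\sqrt r$ times a combination of Hankel functions. This defines outgoing and ingoing waves without approximation. When they are normalized as in (29), their powers per unit Killing time are proportional to their squared amplitudes, with the same constant on both sides of the device.

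We next impose the conditions at a moving film. The functions $r,\psi,\chi,P,Q$ are continuous there. A subscript $n$ denotes the component along the unit normal. The Israel and London conditions give

$$[\sigma_n]=-4\pi(\Sigma+p_z-p_\phi+2ip_{z\phi}),\qquad\ell[P_n]=P-P_0,\qquad\ell[Q_n]=Q .\tag{30}$$

The film's equation of motion is

$$\Sigma\langle\alpha\rangle=p^{AB}\langle K_{AB}\rangle-[T_{nn}].\tag{31}$$

Here $\alpha$ is its normal acceleration, $p^{AB}$ and $K_{AB}$ are its transverse stress and extrinsic curvature, and angle brackets average the two sides. Appendix B shows that no further condition is needed.

Let $\xi$ be the displacement of the film in $r$. To first order,

$$\alpha=-\hat\omega^2e^{\gamma-\psi}\xi+e^{\psi-\gamma}(\gamma_r-\psi_r),$$

evaluated at the displaced position. From $\gamma_t=2(|V|^2-|U|^2)$ we obtain

$$\delta\gamma=2\left(X\,\delta\psi+Ye^{-\psi}\delta P\right)=O(A).$$

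The surface stresses vary by $O(A+|\xi|)$. This is uniform in $\ell$, because the background current $\mathcal A/\ell$ is fixed. Radial derivatives of the perturbations are $O(\omega A)$. Thus (31) reads

$$\hat\omega^2\Sigma\,\langle e^{\gamma-\psi}\rangle\,\xi=O(\omega A)+O(|\xi|).$$

Since $\Sigma>0$, this determines $\xi$ uniquely at large $\omega$, and $\xi=O(A/\omega)$. The film's inertia prevents it from following the magnetic field lines.

With this estimate, continuity and (30) reduce to

$$[g]=[e]=\left[\frac{g'}{i\omega}\right]=0,\qquad\frac{1}{1+\hat\omega\ell}\left(i\hat\omega\ell\left[\frac{e'}{i\omega}\right]-e\right)=0,\tag{32}$$

each up to $O(A/\omega)$. To leading order, each film transmits the GR wave unchanged. It reflects the EM wave with amplitude

$$s_j=-\frac1{1-2i\hat\omega_j\ell},\qquad j=a,b,\tag{33}$$

and transmits it with amplitude $1+s_j$.

Let a GR wave of unit amplitude arrive from the interior, with no other incident wave. Let $\Phi$ be the phase $\omega(b-a)$ accumulated across the gap. Just outside the inner film, the outgoing vector is $(1,e_0)$ for some $e_0$. At the outer film it has become

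$$e^{i\Phi}\left(\cos\Theta-e_0\sin\Theta,\ \ \sin\Theta+e_0\cos\Theta\right).$$

The GR component escapes. The EM component is reflected, rotated by $e^{-\Theta J}$, and returns to the inner film as

$$s_be^{2i\Phi}(\sin\Theta+e_0\cos\Theta)\,(\sin\Theta,\ \cos\Theta).$$

Reflection of its EM component must reproduce $e_0$. With $\zeta=s_as_be^{2i\Phi}$, this requires

$$e_0=\zeta\cos\Theta\,(\sin\Theta+e_0\cos\Theta).$$

The reflected and transmitted GR amplitudes are therefore

$$r_G=\frac{s_be^{2i\Phi}\sin^2\Theta}{1-\zeta\cos^2\Theta}+O(\omega^{-1}),\qquad t_G=\frac{e^{i\Phi}(1-\zeta)\cos\Theta}{1-\zeta\cos^2\Theta}+O(\omega^{-1}).\tag{34}$$

To justify the errors, note that $|1-\zeta\cos^2\Theta|\ge\sin^2\Theta>0$. The leading linear system thus has a uniformly bounded inverse, and the exact system differs from it by $O(1/\omega)$.

For $\Theta<\pi/2$, equation (34) describes a Fabry–Pérot comb of reflection lines. At $\Theta=\pi/2$ the lines merge, and for both polarizations

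$$\boxed{\ \mathcal R_G=|r_G|^2=\frac1{1+(2\hat\omega_b\ell)^2}+O(\omega^{-1})\ }\tag{35}$$

which is (3). This reflection is not gravitational lensing, since radial null geodesics pass straight through the device.

## 7. The leakage of the mirror and the transparency of a single film

At $\Theta=\pi/2$, the transmitted GR wave and the reflected EM wave both have amplitude $O(1/\omega)$. The transmitted EM wave has amplitude $|1+s_b|+O(1/\omega)$, where $|1+s_b|\le2\hat\omega_b\ell$. The power in these three channels is therefore $O(\omega^{-2}+\omega^2\ell^2)$.

The perturbations derive from a real, time-independent quadratic action, so their time-averaged energy flux is conserved. Hence

$$1-\mathcal R_G=O\left((\omega a)^{-2}+(\omega\ell)^2\right).\tag{36}$$

The mirror works throughout the band $1/a\ll\omega\ll1/\ell$. For a real superconductor, the band also ends at the gap frequency.

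Now consider the arrangement of [1], a single flat film with no persistent current and negligible self-gravity. The condensate's stress is quadratic in $\mathcal A$, so it has no first-order variation. The GR and EM waves decouple, and $\ell$ drops out of the GR problem. For a film of thickness $d$ and shear modulus $\mu$, the first condition in (30) becomes $[g']=16\pi\mu d\,g$. This gives the ordinary elastic response (compare [4,7]),

$$\mathcal R_G=\left\{1+\left(\frac{c^3\omega}{8\pi G\mu d}\right)^2\right\}^{-1}.\tag{37}$$

For the 2 nm lead film of [1] at 6 GHz, with $\mu\approx6$ GPa, this is below $10^{-87}$. The analysis in [1] couples the wave to the mass current through a vector potential. A transverse GR wave couples instead to the stress $S$, and an oscillating supercurrent produces a first-order stress only when a steady current or field is already present.

There is also a ceiling that does not rely on the London model. In linearized theory, (9) shows that a flat film radiates a strain rate

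$$|\dot h|=4\pi\left|\int(T_{22}-T_{33}+2iT_{23})\,dl\right|\le8\pi\Sigma ,$$

where the inequality is the DEC. The reflected flux $|\dot h|^2/16\pi$ is then at most $4\pi G\Sigma^2c$. For the same film this is $1.3\times10^{-10}\ {\rm W\,m^{-2}}$, whatever the state of its electrons.

## 8. Implications and limitations

Broadband mirrors for GR waves are compatible with Einstein's equations and the DEC, and superconducting films can serve as their reflecting surfaces. The charge-to-mass ratio of the carriers does not enter the threshold $\Theta=\pi/2$. For a magnetic field, that threshold is

$$\int B\,dl=\frac{\pi c^2}{2\sqrt G},$$

or $5.5\times10^{18}$ T m in SI units. For matter at the density of lead, (1) requires a thickness of about one astronomical unit. No laboratory slab approaches either figure.

Inequality (16) also covers transducers and active devices, since its proof does not use passivity. If the incident pulse contains no GR radiation, at most a fraction $\sin^2\Theta$ of its peak energy can emerge in that form. An active slab with $\Theta<\pi/2$ can cancel a GR pulse only if it raises the energy traveling with the pulse by a factor of at least $1/\sin^2\Theta$.

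These results have a definite scope. Both assume lateral uniformity and normal incidence. The bound (16) is informative when $\epsilon$ is small, so it constrains weaker pulses only for slabs whose response remains linear up to that range. Its sharpness was established in the same nonlinear regime, whereas the reflectivity (35) is a result of linear response.

The mirror is an infinite cylinder, and its inner film bears stresses comparable to its energy density. We have not examined its stability, in particular against buckling of that film. Whether a finite, stable mirror can reach the threshold remains open.

## Appendix A: The reduced field equations

For the metric (4), the Einstein–Hilbert Lagrangian is, up to a total derivative,

$$\mathcal L=\frac1{8\pi}\left\{2r\operatorname{Re}(\sigma_u\sigma_v^*)-r_u\gamma_v-r_v\gamma_u\right\}.$$

The matter variation is $\tfrac14r\Omega^2T^{\mu\nu}\delta g_{\mu\nu}$. Varying $\gamma$ and $r$ gives (6) and (8). Equation (7) is the Raychaudhuri equation.

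Put $\beta_\mu=\operatorname{Im}\sigma_\mu$. Varying $\psi$ and $\chi$ gives

$$\partial_v(r\psi_u)+\partial_u(r\psi_v)=4r\beta_u\beta_v+8\pi rT_{uv}+2\pi r\Omega^2(T_{22}-T_{33}),$$

$$\partial_v(e^{2\psi}\beta_u)+\partial_u(e^{2\psi}\beta_v)=4\pi\Omega^2e^{2\psi}T_{23}.$$

The identity $\chi_{uv}=\chi_{vu}$ reads $\partial_v(re^{-2\psi}\beta_u)=\partial_u(re^{-2\psi}\beta_v)$. Solving these three equations for $\partial_v\psi_u$ and $\partial_v\beta_u$ gives (9).

The Maxwell Lagrangian is $r\operatorname{Re}(f_uf_v^*)/4\pi$. Write $f_\mu=j_\mu+ik_\mu$ with $j_\mu,k_\mu$ real. Varying $Q$ and $P$ gives

$$\partial_v(e^\psi k_u)+\partial_u(e^\psi k_v)=0,$$

$$\partial_v(re^{-\psi}j_u)+\partial_u(re^{-\psi}j_v)=2re^{-\psi}(\beta_vk_u+\beta_uk_v).$$

Equality of the mixed derivatives of $P$ and $Q$ gives

$$\partial_v(e^\psi j_u)-\partial_u(e^\psi j_v)=0,$$

$$\partial_v(re^{-\psi}k_u)-\partial_u(re^{-\psi}k_v)=2re^{-\psi}(\beta_uj_v-\beta_vj_u).$$

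These four equations combine into

$$(\partial_v+i\beta_v)(\sqrt r\,f_u)=\sqrt r\left(\sigma_u-\frac{r_u}{2r}\right)f_v^*$$

and its counterpart with $u$ and $v$ exchanged. Together with (9), (21) and $r_v=-r_u=\tfrac12$, they give (22).

## Appendix B: The completeness of the junction conditions

Let $Z_{ij}$ be the surface stress calculated from Israel's formula minus the stress calculated from the film's action. It vanishes in the background. We must show that (30) and (31) make it vanish at first order. We use orthonormal components, with $\tau$ the film's proper time.

The first condition in (30) gives $Z_{z\phi}=0$ and $Z_{\tau\tau}+Z_{zz}-Z_{\phi\phi}=0$.

Both stresses obey the same energy balance with the EM field, the first by the Codazzi equation and the second by the film's equations of motion. Hence $\partial_\tau Z_{\tau\tau}=0$ at first order. At nonzero frequency this gives $Z_{\tau\tau}=0$, and so $Z_{zz}=Z_{\phi\phi}$.

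Israel's stress obeys (31) by the Gauss equation, and we have imposed (31) on the film's stress. Subtracting gives

$$Z_{zz}\,\langle K_{zz}+K_{\phi\phi}\rangle=Z_{zz}\,\frac{e^\psi\langle D\rangle}{r}=0 .$$

Since $D>0$, the diagonal components all vanish. The components $Z_{\tau z}$ and $Z_{\tau\phi}$ vanish because the film is neutral, feels no tangential Lorentz force, and keeps zero tangential momentum.

## References

[1] S. J. Minter, K. Wegter-McNelly and R. Y. Chiao, "Do mirrors for gravitational waves exist?", arXiv:0903.0661.

[2] J. Q. Quach, Phys. Rev. Lett. **114**, 081104 (2015), and erratum (2017).

[3] R. A. Norte, M. Forsch, A. Wallucks, I. Marinković and S. Gröblacher, Phys. Rev. Lett. **121**, 030405 (2018).

[4] F. J. Dyson, Astrophys. J. **156**, 529 (1969).

[5] A. Cetoli and C. J. Pethick, "Interaction of gravitational waves with matter," arXiv:1110.0408.

[6] N. A. Inan, J. J. Thompson and R. Y. Chiao, "Interaction of gravitational waves with superconductors," arXiv:2207.08062.

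[7] W. H. Press, Gen. Relativ. Gravit. **11**, 105 (1979).

[8] L. Smolin, Gen. Relativ. Gravit. **17**, 417 (1985).

[9] D. Garfinkle and R. M. Wald, Gen. Relativ. Gravit. **17**, 461 (1985).

[10] J. Dell, Gen. Relativ. Gravit. **19**, 171 (1987).

[11] M. Mohsenvand, "Absorption of impulsive gravitational fronts by matter and by black holes," arXiv:2612.16383. That paper uses the continuity of $T_{vv}$ across a front for test matter with bounded stresses. Our (18) is a one-sided counterpart that needs neither assumption.

[12] T. Forget, M. B. Paranjape and U. Yajnik, "Reflecting gravitons: the graviton laser and the Gertsenshtein effect," arXiv:2605.14050.

[13] M. E. Gertsenshtein, Sov. Phys. JETP **14**, 84 (1962); Ya. B. Zel'dovich, Sov. Phys. JETP **38**, 652 (1974).

[14] U. H. Gerlach, Phys. Rev. Lett. **32**, 1023 (1974).

[15] T. Mishima and S. Tomizawa, arXiv:2202.12060 and arXiv:2405.04231.

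[16] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Chapter 22.

[17] D. Christodoulou, *The Formation of Black Holes in General Relativity* (European Mathematical Society, 2009); J. Luk and I. Rodnianski, "High-frequency limits and null dust shell solutions in general relativity," arXiv:2009.08968.

[18] W. Israel, Nuovo Cimento B **44**, 1 (1966); erratum **48**, 463 (1967).
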